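\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\bD}{\partial\mathbb{D}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Arc}{\mathrm{Arc}}
\newcommand{\Sh}{\mathrm{ShArc}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\red}{\mathrm{red}}

\title{A Finite Type Atlas on Spaces of Holomorphic Arcs in Singular Complex Spaces}
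\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a complex structure on the space $\Arc^\circ(X)$ of holomorphic discs in a complex space $X$ whose boundaries avoid the singular locus. More precisely, we show that this space is locally biholomorphic to the product of a finite-dimensional complex space and a ball in a normed space, and that it has an atlas, closed under intersections, whose finite-dimensional factors are related by holomorphic submersions. The existence of an atlas of finite type was conjectured by Koll\'ar and N\'emethi. Using the atlas, we decompose $\Arc^\circ(X)$ into irreducible components and prove that any finitely many arcs in one component belong to a holomorphic one-parameter family. Finally, the space of short arcs on a normal surface singularity turns out to have such an atlas if and only if the singularity is not a quotient singularity.

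\medskip
\noindent\textit{Key words:} arc spaces, mapping spaces, infinite-dimensional complex geometry, singularities
\end{abstract}

\section{Introduction}\label{ChapIntro}

Spaces of arcs entered singularity theory through work of Nash in the 1960s. They are infinite-dimensional and usually singular, and a basic question is how much of their local geometry can be expressed in finite-dimensional terms. For formal arcs, there is an answer on the level of completions. By a theorem of Grinberg and Kazhdan (\cite{GK}) and Drinfeld (\cite{Dr1}), the formal neighbourhood of an arc which is not contained in the singular locus is the product of a smooth factor and the completion of a scheme of finite type.

This theorem has been extended in several directions. Bouthier (\cite{Bou}, see also \cite{Ngo}) describes the formal arc space, locally in the pro-smooth topology and up to nilpotents, as the product of an affine space and a scheme which is in general not noetherian. He points out that one cannot remain within schemes of finite type. Hauser and Woblistin (\cite{HW}) also treat convergent series; they stratify the space of arcs and show that each stratum is a product. Chiu (\cite{Chi}) extends the formal statement to arcs with arbitrary residue field. On the analytic side, holomorphic discs in a complex \emph{manifold} are known to form a complex Banach manifold (\cite{DF}, \cite{For}).

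Koll\'ar and N\'emethi (\cite{KN}) introduced the space $\Arc^\circ(X)$ of holomorphic maps from the closed unit disc to an arbitrary complex space $X$ which send the boundary circle to the smooth locus. They also introduced the subspace $\Sh(X)$ of short arcs, which meet the singular locus exactly at the origin. Both carry the topology of uniform convergence. They expected these spaces to have natural complex structures and conjectured the existence of a holomorphic atlas of finite type (\cite{KN}, Conjecture 72; see also \cite{FP}). They also asked for a notion of irreducibility for arc spaces which is in line with the finite-dimensional one (\cite{KN}, Definition 14). For singular $X$, the results listed above provide neither open subsets of $\Arc^\circ(X)$ with a finite-dimensional model nor a compatibility between different models.

\medskip
In this work we prove the atlas conjecture for $\Arc^\circ(X)$, for every reduced complex space $X$. Definition \ref{DefAtlas} fixes the precise sense in which we do so. The space is covered by open sets such that every non-empty finite intersection $U_I$ is biholomorphic to an open subset of $V_I\times\Ho^n$ and homeomorphic over $V_I$ to the whole product. Here $V_I$ is a finite-dimensional complex space and $\Ho$ is the space of holomorphic functions on the closed disc. Inclusions of these sets induce holomorphic submersions of the $V_I$ (Theorem \ref{ThmMain}). As a consequence, $\Arc^\circ(X)$ has a locally finite decomposition into irreducible components, and we show that these are the maximal strongly irreducible subsets in the sense of \cite{KN} (Theorem \ref{ThmIrred}). For short arcs the answer is different. They always form a constructible subset, but on a normal surface singularity they admit an atlas of finite type exactly when the singularity is not a quotient (Theorem \ref{ThmShort}).

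The construction proceeds as follows. The complex structure is prescribed in advance by its functor of points: a map from a test space $S$ to the arc space is a holomorphic map $S\times\cD\to X$. Charts are obtained by applying a finite-dimensional map at each point of the disc. This procedure is known for manifolds of smooth maps (\cite{KM}, chapter 42) and, with nilpotent test spaces, for supermanifolds of morphisms (\cite{Han}). On a singular target, the exponential map used there has to be replaced, and we use the map given by Newton's method. This map, the reduction to a complete intersection and the use of the Weierstrass polynomial of a Jacobian minor as a coordinate are due to Drinfeld (\cite{Dr1}, \cite{Dr2}). We add two steps. First, the negative Laurent coefficients of an implicit function along the boundary circle cut out a finite-dimensional slice, which yields a product structure on an open set. Secondly, on neighbourhoods defined by small Riemannian balls around the boundary values, the fibres of the charts are convex. This property survives finite intersections and makes the charts compatible.

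Chapter \ref{ChapPre} collects the analytic tools. The local product theorem is proved in chapter \ref{ChapLoc} and the atlas is constructed in chapter \ref{ChapAtlas}. Chapters \ref{ChapIrred} and \ref{ChapShort} treat irreducible components and short arcs.

\medskip
\noindent{\bf Notations and Conventions:} Complex spaces are Hausdorff and second countable. The target $X$ is reduced; all other complex spaces may have nilpotents. A submersion is a holomorphic map which is locally isomorphic to a projection $V\times\C^k\to V$.
\begin{itemize}
\item $\D$ is the open unit disc with coordinate $t$. $\Ho$ is the algebra of functions holomorphic near $\cD$, with the supremum norm on $\cD$. It is normed but not complete.
\item $\Arc(X)$ is the space of maps $\gamma:\cD\to X$ which are holomorphic near $\cD$, with the topology of uniform convergence.
\item $Z\subset X$ is a closed analytic subset containing $\Sing X$, and
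\[
\M:=\Arc^\circ(Z\subset X):=\{\gamma\in\Arc(X)\mid\gamma(\bD)\cap Z=\emptyset\}.
\]
$\Sh(Z\subset X)\subset\M$ consists of the arcs with $\gamma^{-1}(Z)=\{0\}$ as a set. For $Z=\Sing X$ we obtain $\Arc^\circ(X)$ and $\Sh(X)$.
\item $P_d$ is the space of polynomials of degree $<d$, and $Q_d$ is the manifold of monic polynomials of degree $d$ with all roots in $\D$. Zeros are counted with multiplicity.
\end{itemize}

\section{Analytic Prerequisites}\label{ChapPre}

We first specify what holomorphy means for the spaces under consideration. For a complex space $S$, let $\Ho(S)$ be the algebra of germs of holomorphic functions along $S\times\cD\subset S\times\C$.

\begin{Def}\label{DefHol}
An \emph{$S$-point} of $\Arc(X)$ is a germ along $S\times\cD$ of a holomorphic map to $X$. Its restrictions to the discs $\{s\}\times\cD$ are its \emph{members}. The $S$-points of $\Ho$ are the elements of $\Ho(S)$, and those of a complex space $V$ are the holomorphic maps $S\to V$. Products are treated componentwise. For a subset $A$ of any of these spaces, $A(S)$ is the set of $S$-points all of whose members lie in $A$. If $A$ is not open, we admit only reduced $S$. A \emph{holomorphic map} $A\to A'$ is a family of maps $A(S)\to A'(S)$, natural in $S$, which is continuous when $S$ is a reduced point.
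\end{Def}

The $S$-points form a sheaf on $S$, and their members depend continuously on $s$. Hence holomorphy is a local property, and an injective local biholomorphism is a biholomorphism onto its open image. If $\varphi$ is holomorphic on an open subset of $\C\times X$, we write $\varphi(\gamma)$ for $t\mapsto\varphi(t,\gamma(t))$. This substitution is a holomorphic map on the open set of arcs whose graphs lie in the domain of $\varphi$.

Locally in $S$, an element of $\Ho(S)$ is a holomorphic function of $t$ with values in a Fr\'echet algebra $\cO(S')$. Thus Cauchy's formula and Laurent expansions are available, and they commute with base change. We need the following form of the Weierstrass theorems (cf.\ \cite{GR}, chapter 2).

\begin{Lemma}\label{LemW}
\begin{enumerate}
\item[(a)] An element of $\Ho(S)$ which vanishes near $S\times\bD$ is zero.
\item[(b)] For $q\in Q_d(S)$ and $\varphi\in\Ho(S)$, there are unique $r\in P_d(S)$ and $u\in\Ho(S)$ with $\varphi=r+qu$.
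\item[(c)] Suppose that all members of $h\in\Ho(S)$ have $d$ zeros in $\D$ and none on $\bD$. Then $h=qe$ for a unique $q\in Q_d(S)$, the Weierstrass polynomial of $h$, and a unique unit $e\in\Ho(S)$.
\end{enumerate}
The maps $(q,\varphi)\mapsto(r,u)$ and $h\mapsto(q,e)$ are holomorphic.
\end{Lemma}

Part (a) is Cauchy's formula, and naturality in (b) and (c) follows from uniqueness. The polynomial $q$ in (c) depends continuously on $h$ by Rouch\'e's theorem. The remainder is continuous since
\[
r(t)=\frac1{2\pi i}\int_{\bD}\frac{\varphi(\zeta)}{q(\zeta)}\,\frac{q(\zeta)-q(t)}{\zeta-t}\,d\zeta ,
\]
and the continuity of $u$ and $e$ then follows from the maximum principle.

\begin{Rem}\label{RemCong}
For $q\in Q_d(S)$, we call two $S$-points of $\Arc(X)$ \emph{congruent modulo $q$} if they agree on the complex subspace $\{q=0\}\subset S\times\D$. For functions this means that $q$ divides their difference. Congruence can be tested after an embedding of a neighbourhood of the graphs, and it is preserved by substitution. Suppose that $h$ and $h'$ satisfy the assumptions of (c) with the same $d$, and that $h'\equiv h$ modulo the Weierstrass polynomial $q$ of $h$. Then $h'/q$ has no zeros, so $q$ is also the Weierstrass polynomial of $h'$.
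\end{Rem}

Besides the basic theory of coherent sheaves and Stein spaces, we use the following results.
\begin{enumerate}
\item[(R1)] A closed Stein subspace of a complex space has a Stein open neighbourhood (\cite{Siu}).
\item[(R2)] A reduced Stein space of bounded embedding dimension admits a closed embedding into some $\C^N$ (\cite{Nar}).
\item[(R3)] Call a complex space with one point a fat point. A holomorphic map $p:V\to V'$ is a submersion if it has the following property: for every closed embedding $S_0\subset S$ of fat points and all $a:S_0\to V$, $b:S\to V'$ with $pa=b|_{S_0}$, there is an extension $\tilde a:S\to V$ of $a$ with $p\tilde a=b$ (\cite{Gro}).
\item[(R4)] Every reduced complex space is the image of a manifold under a proper holomorphic map which is an isomorphism over the smooth locus, the preimage of this locus being dense (\cite{AHV}).
\end{enumerate}

We close this chapter with two elementary lemmas.

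\begin{Lemma}\label{LemGeneric}
Let $F(t,c)$ be a polynomial in $c\in\C^k$ with coefficients holomorphic near $\bD$. Assume that $F(t,\cdot)\neq0$ for every $t\in\bD$. Then there is a $c$ such that $F(\cdot,c)$ has no zero on $\bD$.
\end{Lemma}

\begin{proof}
The zero set of $F$ in $\bD\times\C^k$ is real analytic, and its fibres over $\bD$ have real dimension at most $2k-2$. So it has dimension at most $2k-1$, and its projection to $\C^k$ has measure zero.
\end{proof}

\begin{Lemma}\label{LemConvex}
Let $V$ be a metric space, $E$ a normed space and $O\subset V\times E$ an open set whose fibres over $V$ are non-empty and convex. Then $O$ is homeomorphic to $V\times E$ over $V$.
\end{Lemma}

\begin{proof}
Patching locally constant sections by a partition of unity gives a continuous section of $O$. After a translation, we may therefore assume $V\times\{0\}\subset O$. Let $\theta:O\to(0,1]$ be the minimum of $1$ and the distance to the complement of $O$, and put
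\[
\Lambda(v,e):=\Bigl(v,\;e\int_0^1\frac{ds}{\theta(v,se)}\Bigr).
\]
On the ray spanned by a unit vector $e$, this is the strictly increasing function $\lambda\mapsto\int_0^\lambda ds/\theta(v,se)$. It is unbounded, since $\theta\le1$ and since $\theta(v,se)\le\lambda_0-s$ if the ray leaves $O$ at $\lambda_0$. Hence $\Lambda$ is a continuous bijection onto $V\times E$. Its inverse is continuous off the zero section by strict monotonicity, and along the zero section because it does not increase norms.
\end{proof}

\section{The local structure of $\Arc^\circ(X)$}\label{ChapLoc}

An arc need not lie in a Stein subset of $X$, so we work with its graph.

\begin{Def}
A \emph{presentation} $\p$ consists of an open disc $\Delta\supset\cD$, an open set $W\subset\Delta\times X$, a closed embedding
\[
(t,x,y):W\to\Delta\times\C^n\times\C^l ,
\]
and holomorphic maps $f:\Delta\times\C^{n+l}\to\C^l$ and $g:\Delta\times\C^{n+l}\to\C$. Put $f_y:=\partial f/\partial y$ and $\delta:=g\det f_y$. We require that $f$ vanishes on $W$, that $\delta$ vanishes on $W\cap(\Delta\times Z)$, and that the complex spaces $W$ and $\{f=0\}$ coincide outside $\{\delta=0\}$.

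By $\M_\p\subset\M$ we denote the open set of arcs $\gamma$ with graph in $W$ for which $\delta(\gamma)$ has no zero on $\bD$.
\end{Def}

Note that $(t,x):W\setminus\{\delta=0\}\to\Delta\times\C^n$ is locally biholomorphic.

\begin{Lemma}\label{LemPres}
\begin{enumerate}
\item[(a)] Every $\gamma\in\M$ lies in $\M_\p$ for some presentation $\p$.
\item[(b)] $\M_\p(S)$ is the set of all $(x,y)\in\Ho(S)^{n+l}$ such that $f(t,x,y)=0$ and $\delta(t,x,y)$ has no zero on $S\times\bD$. The topology of $\M_\p$ is induced by the norm of $\Ho^{n+l}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $\gamma$ be holomorphic on a disc $\Delta'$, and choose $\cD\subset\Delta\Subset\Delta'$. By (R1), the graph of $\gamma$ has a Stein neighbourhood in $\Delta'\times X$. Let $W$ be the part over $\Delta$ of a large open sublevel set of a plurisubharmonic exhaustion function. Then $W$ contains the graph over $\cD$, is Stein and has bounded embedding dimension. By (R2) there is a closed embedding $(t,z):W\to\Delta\times\C^N$.

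Let $K$ be the graph over $\bD$, let $n$ be the dimension of $X$ along $\gamma(\bD)$, and put $l:=N-n$. By Cartan's Theorem A, finitely many global sections $F=(F_1,\ldots,F_k)$ of the ideal of $W$ generate this ideal near $K$. The matrix $\partial F/\partial z$ has rank $l$ along $K$. Lemma \ref{LemGeneric} provides constant matrices $A_1$ of size $l\times k$ and $A_2$ of size $N\times l$ such that $\det(A_1\,\partial F/\partial z\,A_2)$ has no zero on $K$. Put $f:=A_1F$, and choose linear coordinates $(x,y)$ in which the $\partial/\partial y_j$ are the columns of $A_2$.

Near $K$, the space $\{f=0\}$ is a manifold of dimension $n+1$, so it equals $W$ there. The set where the two spaces differ, united with $W\cap(\Delta\times Z)$, is thus a closed analytic set disjoint from $K$. By Theorem A and Lemma \ref{LemGeneric}, some function $g$ vanishes on this set and has no zero on $K$.

(b) Such a pair $(x,y)$ maps a neighbourhood of $S\times\bD$ into $W$. By Lemma \ref{LemW} (a), it annihilates all global sections of the ideal of $W$, so it factors through $W$. The converse is clear. Both topologies are the compact-open topology on maps $\cD\to W$.
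\end{proof}

In order to compare different presentations later, we define charts which depend on several functions. For the rest of this chapter we fix
\begin{equation}\label{EqData}
\p,\qquad W'\subset W\ \text{open},\qquad h_1=\delta,\ h_2,\ldots,h_k\in\cO(W'),\qquad m\ge2,
\end{equation}
and integers $d_1,\ldots,d_k\ge0$ with sum $d$. Let $\cE\subset\M_\p$ be the open set of arcs with graph in $W'$ for which each $h_j(\gamma)$ has $d_j$ zeros in $\D$ and none on $\bD$. For $\gamma\in\cE(S)$, let $q_j$ be the Weierstrass polynomial of $h_j(\gamma)$, put $q:=q_1\cdots q_k$, and divide:
\[
x(\gamma)=r+q^mu,\qquad r\in P_{md}^n(S),\quad u\in\Ho(S)^n .
\]
With $L:=Q_{d_1}\times\cdots\times Q_{d_k}\times P^n_{md}$, which is a finite-dimensional manifold, we obtain a holomorphic map
\begin{equation}\label{EqTheta}
\Theta=(\rho,u):\cE\to L\times\Ho^n,\qquad\rho(\gamma):=(q_1,\ldots,q_k,r).
\end{equation}
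Fix $\gamma_0\in\cE$ and put $(v_0,u_0):=\Theta(\gamma_0)$. We first lift the translations of $\Ho^n$ to $\cE$. The map $\alpha$ in the following proof is an analytic version of Drinfeld's Newton groupoid (\cite{Dr2}).

\begin{Lemma}\label{LemTrans}
There is a holomorphic map $\tau$ from a neighbourhood of $(\gamma_0,0)$ in $\cE\times\Ho^n$ to $\cE$ such that, on $S$-points,
\[
\tau(\gamma,0)=\gamma,\qquad\Theta(\tau(\gamma,b))=(\rho(\gamma),u(\gamma)+b),\qquad\tau(\gamma,b)\equiv\gamma\mod q^{m-1}.
\]
\end{Lemma}

\begin{proof}
Put $h:=h_1\cdots h_k$ and $C:=g\,h_2\cdots h_k\,\mathrm{adj}(f_y)$, so that $f_yC=h\,\Id$ on $W'$. For $w=(t,x,y)\in W'$, $\xi\in\C^n$ and $\eta\in\C^l$, Taylor's formula gives
\begin{align*}
f(t,x+h^m\xi,y+h^{m-1}\eta)&=h^mf_x\xi+h^{m-1}f_y\eta+h^{2m-2}R(w,\xi,\eta)\\
&=h^{m-1}f_y\bigl(\eta+Cf_x\xi+h^{m-2}CR(w,\xi,\eta)\bigr).
\end{align*}
Here $h,f_x,f_y,C$ are evaluated at $w$, and $R$ is holomorphic and vanishes to second order at $(\xi,\eta)=0$. By the implicit function theorem with parameters, the last bracket has a holomorphic zero $\eta(w,\xi)$, defined near $W'\times\{0\}$, with $\eta(w,0)=0$. Therefore
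\[
\alpha(w,\xi):=\bigl(x+h^m\xi,\ y+h^{m-1}\eta(w,\xi)\bigr)
\]
satisfies $f(t,\alpha)=0$.

Write $h(\gamma)=qe$ with a unit $e$, and set $\tau(\gamma,b):=\alpha(\gamma,e^{-m}b)$. By Lemma \ref{LemPres} (b) and continuity, this is a holomorphic map to $\cE$ near $(\gamma_0,0)$. The congruence holds by construction. By Remark \ref{RemCong}, $\tau(\gamma,b)$ and $\gamma$ have the same polynomials $q_j$. Finally $x(\tau(\gamma,b))=x(\gamma)+q^mb$, which gives the formula for $\Theta$.
\end{proof}

Next we show that the slice $\{u=u_0\}$ is a finite-dimensional complex space.

\begin{Lemma}\label{LemSlice}
There are open neighbourhoods $\cN\subset\cE$ of $\gamma_0$ and $L'\subset L$ of $v_0$, a closed complex subspace $V\subset L'$ containing $v_0$, and $\Gamma\in\cN(V)$ with $\Gamma(v_0)=\gamma_0$, such that:
\begin{enumerate}
\item[(a)] $\Theta$ is injective on $\cN(S)$ for every $S$.
\item[(b)] $\rho(\Gamma)$ is the inclusion $V\to L$, and $u(\Gamma)=u_0$.
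\item[(c)] If $\gamma\in\cN(S)$ satisfies $u(\gamma)=u_0$ and $\rho(\gamma)\in L'(S)$, then $\rho(\gamma)\in V(S)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $(t,x)$ is injective on the graph of $\gamma_0$ over $\bD$, and locally biholomorphic near this compact set. So it is an open embedding on a neighbourhood $\Omega\subset W'\setminus\{h=0\}$ of this set. On $\Omega$ we have $y=Y(t,x)$ for a holomorphic map $Y$. Let $\cN$ consist of the arcs in $\cE$ whose graph over $\bD$ lies in $\Omega$. By Lemma \ref{LemW} (a), an $S$-point $\gamma$ of $\cN$ is determined by $x(\gamma)$. This proves (a).

For $v=(q_1,\ldots,q_k,r)$ in a small neighbourhood $L'$ of $v_0$, put $x_v:=r+q^mu_0$. On an annulus around $\bD$ we expand
\[
Y(t,x_v(t))=y_v(t)+\sum_{\nu\ge1}c_\nu(v)\,t^{-\nu},
\]
where $(y_v)\in\Ho(L')^l$ and $c_\nu\in\cO(L')^l$. At $v_0$ all $c_\nu$ vanish and $y_{v_0}=y(\gamma_0)$. Increasing chains of coherent ideals are locally stationary, so the components of the $c_\nu$ define a closed complex subspace $V_1\subset L'$.

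Over $V_1$, the pair $(x_v,y_v)$ solves $f=0$ near $V_1\times\bD$, hence everywhere. By Lemma \ref{LemPres} (b), and after shrinking $L'$, it is an element $\Gamma\in\cN(V_1)$. Let $V\subset V_1$ be the closed subspace on which, for every $j$, the Weierstrass polynomial of $h_j(\Gamma)$ equals the coordinate $q_j$. Then (b) holds.

If $\gamma$ is as in (c), then $x(\gamma)=x_{\rho(\gamma)}$, and $Y(t,x(\gamma))=y(\gamma)$ has no negative Laurent coefficients. So $\rho(\gamma)$ factors through $V_1$, and $\gamma=\Gamma\circ\rho(\gamma)$. This identity shows that $\rho(\gamma)$ also satisfies the equations of $V$.
\end{proof}

Combining the two lemmas, we obtain the local product structure.

\begin{Thm}\label{ThmLocal}
Every $\gamma_0\in\cE$ has arbitrarily small open neighbourhoods $U_0$ for which
\[
\Theta:U_0\to V_0\times B
\]
is biholomorphic, where $V_0\subset L$ is a locally closed complex subspace and $B\subset\Ho^n$ is an open ball. Two $S$-points of $U_0$ with the same image under $\rho$ are congruent modulo $q^{m-1}$.
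\end{Thm}

\begin{proof}
Choose an open neighbourhood $\cN'\subset\cN$ of $\gamma_0$ such that $\rho(\cN')\subset L'$ and such that, for $\gamma\in\cN'$, the arc $\gamma^\flat:=\tau(\gamma,u_0-u(\gamma))$ is defined and lies in $\cN$. For $\gamma\in\cN'(S)$ we have $u(\gamma^\flat)=u_0$. Hence $\rho(\gamma)=\rho(\gamma^\flat)\in V(S)$ by Lemma \ref{LemSlice} (c).

Now choose an open neighbourhood $V_0\subset V$ of $v_0$ and a ball $B$ around $u_0$ such that
\begin{equation}\label{EqPsi}
\Psi(v,u):=\tau(\Gamma(v),u-u_0)
\end{equation}
defines a map $V_0\times B\to\cN'$. Let $U_0\subset\cN'$ be the preimage of $V_0\times B$ under $\Theta:\cN'\to V\times\Ho^n$. Then $\Theta\Psi=\Id$. Since $\Theta$ is injective on $S$-points, also $\Psi\Theta=\Id$ on $U_0$. The last claim holds because $\Psi(v,u)\equiv\Gamma(v)$ modulo $q^{m-1}$.
\end{proof}

We call such a set $U_0$ a \emph{product neighbourhood} for the data \eqref{EqData}.

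\section{The finite type atlas of $\Arc^\circ(X)$}\label{ChapAtlas}

Local product structures need not be compatible. For instance, if $\beta$ is a quadratic form of infinite rank, the submersions $(v,u)\mapsto v$ and $(v,u)\mapsto v+\beta(u)$ do not factor, near the origin, through a common submersion to a finite-dimensional space. The following definition includes the required compatibility.

\begin{Def}\label{DefAtlas}
A \emph{finite type atlas} on $A\subset\Arc(X)$ is a point-finite open cover $(U_i)$ of $A$ with the following data. For every finite set $I\neq\emptyset$ of indices with $U_I:=\bigcap_{i\in I}U_i\neq\emptyset$, there are a finite-dimensional complex space $V_I$ and a biholomorphic map $\Theta_I=(\rho_I,u_I)$ from $U_I$ onto an open subset of $V_I\times\Ho^n$, for some $n$. We require:
\begin{enumerate}
\item[(a)] There is a homeomorphism $U_I\to V_I\times\Ho^n$ with first component $\rho_I$.
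\item[(b)] For $J\subset I$, there is a submersion $p_{IJ}:V_I\to V_J$ with $\rho_J=p_{IJ}\circ\rho_I$ on $U_I$.
\end{enumerate}
\end{Def}

\begin{Rem}
By point-finiteness, each of the open sets $U_I$ is represented by a largest index set. Using these index sets, we get a cover which is closed under non-empty finite intersections and has one chart for each member. Every inclusion between members then induces a submersion.
\end{Rem}

Fix a Riemannian metric on the manifold $X\setminus Z$, and denote its open balls by $B(z,\varepsilon)$. For a presentation $\p$, an arc $\gamma\in\M_\p$ and $\varepsilon>0$, put
\[
U(\gamma,\p,\varepsilon):=\{\gamma'\in\M_\p\mid\gamma'(t)\in B(\gamma(t),\varepsilon)\text{ for all }t\in\bD\}.
\]
By the maximum principle for $(x,y)$, these open sets form a neighbourhood basis of $\gamma$ as $\varepsilon\to0$. We call $U(\gamma,\p,\varepsilon)$ a \emph{tube} if the following conditions hold.
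\begin{enumerate}
\item[(T1)] For all $t\in\bD$, the set $\{t\}\times B(\gamma(t),3\varepsilon)$ lies in $W\setminus\{\delta=0\}$, and $x$ is injective on it. Moreover, $x(t,\cdot)$ maps each ball $B(z,\varepsilon')$ with $z\in B(\gamma(t),2\varepsilon)$ and $\varepsilon'\le\varepsilon$ onto a convex subset of $\C^n$.
\item[(T2)] $U(\gamma,\p,\varepsilon)$ is contained in a product neighbourhood for the data $\p$, $W'=W$, $k=1$, $m=2$.
\end{enumerate}
Both conditions hold for small $\varepsilon$. For the convexity, note that the squared distance from $z$ has positive definite Hessian near $z$ in the coordinates $x(t,\cdot)$. By compactness of $\bD$, this is true on a coordinate ball of fixed size.

Let $U_j=U(\gamma_j,\p_j,\varepsilon_j)$, $j\in I$, be finitely many tubes with non-empty intersection $U_I$. We use the index $j$ for all objects belonging to $\p_j$. Choose $i\in I$ such that $\varepsilon_i$ is maximal. We apply chapter \ref{ChapLoc} to the data
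\[
\p_i,\qquad W'=\bigcap_{j\in I}W_j,\qquad(\delta_j)_{j\in I},\qquad m=|I|+1 .
\]
By (T2), the number $d_j$ of zeros of $\delta_j(\gamma)$ is constant on $U_j$. So $U_I\subset\cE$, and \eqref{EqTheta} restricts to a map
\[
\Theta_I=(\rho_I,u_I):U_I\to L_I\times\Ho^n .
\]
We write $q_I:=\prod_{j\in I}q_j$. The next lemma is the main step in the construction.

\begin{Lemma}\label{LemFibres}
$\Theta_I$ is injective. Every fibre of $\rho_I$ is path-connected and is mapped by $u_I$ onto a convex set. Any two arcs in one fibre are congruent modulo $q_I^{m-1}$.
\end{Lemma}

\begin{proof}
We write $x,y,f$ for $x_i,y_i,f_i$. The value $\Theta_I(\gamma)$ determines $x(\gamma)$. By (T1) it determines $\gamma|_{\bD}$, and hence $\gamma$.

Let $\gamma^0,\gamma^1\in U_I$ have the same image under $\rho_I$, and let $q_j$ and $q=q_I$ be their common polynomials. Put
\[
x^s:=(1-s)\,x(\gamma^0)+s\,x(\gamma^1).
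\]
The difference $x^1-x^0$ is divisible by $q^m$, hence by $q_i^2$. So $\gamma^0$ and $\gamma^1$ lie in the same fibre $\{v\}\times B$ of the product neighbourhood of $U_i$ given by (T2). The segment between them in $B$ yields arcs $\gamma^s\in\M_{\p_i}$, holomorphic in $s$ near $[0,1]$. They satisfy $x(\gamma^s)=x^s$, and $\delta_i(\gamma^s)$ has Weierstrass polynomial $q_i$. We show in three steps that $\gamma^s$ stays in the fibre of $\rho_I$ for $s\in[0,1]$.

\emph{Boundary values.} Fix $t\in\bD$ and put $\Omega_t:=\bigcap_jB(\gamma_j(t),\varepsilon_j)$. All these balls contain $\gamma^0(t)$, so their centres lie in $B(\gamma_i(t),2\varepsilon_i)$. By (T1) for $i$, the map $x(t,\cdot)$ sends $\Omega_t$ homeomorphically onto a convex set. Hence the segment $s\mapsto x^s(t)$ has a lift to $\Omega_t$ which starts at $\gamma^0(t)$. The path $s\mapsto\gamma^s(t)$ is a lift with the same initial point. Lifts under the local biholomorphism $(t,x)$ on $W_i\setminus\{\delta_i=0\}$ are unique, so $\gamma^s(t)\in\Omega_t$.

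\emph{Graphs.} Fix $j\in I$, and let $T\subset[0,1]$ be the set of all $s$ for which the graph of $\gamma^s$ lies in $W_j$. It is open and contains $0$. By the first step, the points $(t,\gamma^s(t))$ with $t\in\bD$ and $s\in[0,1]$ form a compact subset of $W_j$, on which $(x_j,y_j)$ is bounded. For $s\in T$, the same bound holds on the whole graph by the maximum principle. Since $W_j$ is closed in $\Delta_j\times\C^{n+l_j}$, these graphs lie in a fixed compact subset of $W_j$. So $T$ is closed, and $T=[0,1]$. Together with the first step and (T1) for $j$, this gives $\gamma^s\in U_j$.

\emph{Congruences.} Put $y^s:=y(\gamma^s)$. We differentiate $f(t,x^s,y^s)=0$ with respect to $s$ and multiply by $g_i\,\mathrm{adj}(f_y)$. This gives
\[
\delta_i(\gamma^s)\,\partial_sy^s=-(g_i\,\mathrm{adj}(f_y)f_x)(\gamma^s)\,(x^1-x^0)\in q^m\Ho^{l_i}.
\]
Since $\delta_i(\gamma^s)$ is $q_i$ times a unit, $q^{m-1}$ divides $\partial_sy^s$. So the remainder of $y^s$ modulo $q^{m-1}$ does not depend on $s$, and $\gamma^s\equiv\gamma^0$ modulo $q^{m-1}$. By Remark \ref{RemCong}, $\delta_j(\gamma^s)$ has Weierstrass polynomial $q_j$ for every $j$.

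It follows that $\rho_I(\gamma^s)=\rho_I(\gamma^0)$ and $u_I(\gamma^s)=(1-s)u_I(\gamma^0)+s\,u_I(\gamma^1)$.
\end{proof}

\begin{Prop}\label{PropChart}
The set $V_I:=\rho_I(U_I)$ carries the structure of a complex space such that $V_I\to L_I$ is an injective immersion. The map $\Theta_I$ is a biholomorphism onto an open subset of $V_I\times\Ho^n$ with non-empty convex fibres over $V_I$.
\end{Prop}

\begin{proof}
By Theorem \ref{ThmLocal}, $U_I$ is covered by product neighbourhoods $U_0\cong V_0\times B$. Suppose that $\gamma$ lies in two of them, $U_0$ and $U_0'$. The map $v\mapsto\Psi(v,u_I(\gamma))$ sends a neighbourhood of $\rho_I(\gamma)$ in $V_0$ into $U_0'$. Its composition with $\rho_I$ is the inclusion into $L_I$, which therefore factors through $V_0'$. By symmetry, $V_0$ and $V_0'$ define the same germ of a complex subspace of $L_I$ at $\rho_I(\gamma)$.

This germ thus depends only on $\gamma$. It is locally constant when $\gamma$ moves in a fibre of $\rho_I$. By Lemma \ref{LemFibres} the fibres are connected, so it depends only on $\rho_I(\gamma)$. Consequently, for any two product neighbourhoods in $U_I$, the set $V_0\cap V_0'$ is open in $V_0$ and in $V_0'$, and the two complex structures agree on it. The spaces $V_0$ therefore glue to a complex space $V_I$ with an injective immersion into $L_I$. In particular, $V_I$ is Hausdorff. It is second countable because $U_I\subset C(\cD,X)$ is.

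Now $\Theta_I:U_I\to V_I\times\Ho^n$ is a local biholomorphism. By Lemma \ref{LemFibres}, it is injective and its image has convex fibres.
\end{proof}

\begin{Prop}\label{PropSubm}
For $\emptyset\neq J\subsetneq I$, there is a submersion $p_{IJ}:V_I\to V_J$ with $\rho_J=p_{IJ}\circ\rho_I$ on $U_I$.
\end{Prop}

\begin{proof}
Let $U_0\cong V_0\times B$ be a product neighbourhood in $U_I$, and let $\gamma,\gamma'\in U_0(S)$ have the same image under $\rho_I$. They have the same polynomials $q_j$. By Theorem \ref{ThmLocal} they are congruent modulo $q_I^{|I|}$, which is a multiple of $q_J^{|J|+1}$. Hence $\rho_J(\gamma)=\rho_J(\gamma')$ in $L_J(S)$. The same holds in $V_J(S)$, since an injective immersion is a monomorphism. So $\rho_J=p_0\circ\rho_I$ on $U_0$, where $p_0:=\rho_J\circ\Psi(\cdot,u_0)$.

For $\gamma\in U_0$, the germ of $p_0$ at $\rho_I(\gamma)$ is the composition of $\rho_J$ with any local section of $\rho_I$ through $\gamma$. As in the previous proof, it depends only on $\gamma$, is locally constant along the fibres, and hence depends only on $\rho_I(\gamma)$. So the maps $p_0$ glue to $p_{IJ}$.

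It remains to check (R3). Let $S_0\subset S$, $a:S_0\to V_I$ and $b:S\to V_J$ be as there. Choose $u\in\Ho^n$ such that $\gamma:=\Theta_I^{-1}(a,u)\in U_I(S_0)$ is defined. Then $\Theta_J(\gamma)=(b|_{S_0},u')$ for some $u'\in\Ho(S_0)^n$. Since $\Ho(S)=\cO(S)\otimes\Ho$, we can extend $u'$ to $u''\in\Ho(S)^n$. The $S$-point $\tilde\gamma:=\Theta_J^{-1}(b,u'')$ extends $\gamma$, so its only member lies in $U_I$. Then $\tilde a:=\rho_I(\tilde\gamma)$ is the required extension.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{ThmMain}
Let $X$ be a reduced complex space and $Z\supset\Sing X$ a closed analytic subset. Then $\Arc^\circ(Z\subset X)$ has a countable finite type atlas. In particular, every arc in it has a basis of neighbourhoods which are biholomorphic to the product of a finite-dimensional complex space and a ball in $\Ho^n$, where $n$ is the dimension of $X$ along the boundary of the arc.
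\end{Thm}

\begin{proof}
By Propositions \ref{PropChart} and \ref{PropSubm} and Lemma \ref{LemConvex}, it suffices to find a countable point-finite cover of $\M$ by tubes.

By Montel's theorem, the functions which are holomorphic and bounded by $\nu$ on $\{|t|<1+1/\nu\}$ form a compact subset of $\Ho$. So $\Ho$ is $\sigma$-compact, and so is every product neighbourhood. Countably many of these cover $\M$. Thus $\M$ is the union of compact sets $\emptyset=K_0\subset K_1\subset\cdots$.

Suppose that finitely many tubes covering $K_{\nu-1}$ have been chosen. The part of $K_\nu$ which they do not cover is compact and disjoint from $K_{\nu-1}$. Since the tubes form a basis of the topology, we can cover this part by finitely many tubes disjoint from $K_{\nu-1}$. In the resulting cover, each $K_\nu$ meets only finitely many tubes.
\end{proof}

The condition on the boundary cannot be dropped, as the following example shows.

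\begin{Ex}
Let $X=\{z_1z_2=0\}\subset\C^2$, and let $\gamma_0$ be the constant arc at the origin. The tangent vectors of $\Arc(X)$ at $\gamma_0$, that is, its deformations over $\C[\epsilon]/(\epsilon^2)$, are all pairs $(a,b)\in\Ho^2$. Such a pair extends to $\C[\epsilon]/(\epsilon^3)$ only if $ab=0$. A linear subspace on which this holds lies in $\Ho\times0$ or $0\times\Ho$, so it has infinite codimension. In $V\times\Ho^n$, on the other hand, the vectors tangent to $\Ho^n$ extend, and they form a subspace of finite codimension. So $\Arc(X)$ has no finite type atlas.
\end{Ex}

\section{Irreducible components}\label{ChapIrred}

We fix an atlas of tubes as above. A subset $A\subset\M$ is called \emph{analytic} if every $A\cap U_I$ is the preimage of a closed analytic subset of $V_I$. Giving these subsets their reduced structure, we see that $A$ inherits a finite type atlas.

Let $\M^*\subset\M$ be the set of arcs $\gamma$ such that $(V_I)_\red$ is smooth at $\rho_I(\gamma)$. By Proposition \ref{PropSubm}, this condition does not depend on $I$. We define the \emph{irreducible components} of $\M$ to be the closures of the connected components of $\M^*$. By Definition \ref{DefAtlas} (a), the trace of such a component on $U_I$ is the preimage of a union of irreducible components of $V_I$. Each irreducible component of $V_I$ occurs in this way for exactly one component of $\M$. Hence the irreducible components are analytic, they form a locally finite cover of $\M$, and none is contained in another.

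Following \cite{KN}, Definition 14, a set $A\subset\Arc(X)$ is \emph{strongly irreducible} if every finite subset of $A$ consists of members of a single element of $A(S)$, for some irreducible complex space $S$. To compare the two notions, we glue families of arcs by a standard Cartan type argument (cf.\ \cite{For}, section 3). For small $\varepsilon>0$ put
\[
R_j:=\{s\in\C\mid j-1-\varepsilon<\mathrm{Re}\,s<j+\varepsilon,\ |\mathrm{Im}\,s|<\varepsilon\}.
\]

\begin{Lemma}\label{LemGlue}
Let $c_j:\C\to E_j$, $1\le j\le k$, be affine maps to complex Banach spaces. For $j<k$, let $\phi_j$ be a biholomorphic germ $(E_j,c_j(j))\to(E_{j+1},c_{j+1}(j))$. Then, for small $\varepsilon$, there are holomorphic maps $\tilde c_j:R_j\to E_j$ with
\[
\|\tilde c_j-c_j\|\le\sqrt\varepsilon,\qquad\tilde c_j(j-\tfrac12)=c_j(j-\tfrac12),\qquad\phi_j\circ\tilde c_j=\tilde c_{j+1}\ \text{ on }R_j\cap R_{j+1}.
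\]
\end{Lemma}

\begin{proof}
Using the differentials of the $\phi_j$ at the base points, we identify all $E_j$, so that these differentials become the identity.

First let bounded holomorphic maps $b_j$ on the squares $R_j\cap R_{j+1}$ be given. We solve
\begin{equation}\label{EqCousin}
a_{j+1}-a_j=b_j,\qquad a_j(j-\tfrac12)=0
\end{equation}
with $a_j$ holomorphic on $R_j$. Let $\chi_j$ be a smooth function of $\mathrm{Re}\,s$ which rises from $0$ to $1$ on $[j-\varepsilon/2,j+\varepsilon/2]$, with derivative $O(1/\varepsilon)$. With $b_0=b_k=0$, the smooth maps $(1-\chi_{j-1})b_{j-1}-\chi_jb_j$ on $R_j$ solve the first equation. Their $\bar\partial$-derivatives fit together to a form of size $O(\|b\|/\varepsilon)$, supported in $k-1$ squares of side $2\varepsilon$. Its Cauchy transform is therefore $O(\|b\|)$. We subtract this transform, and then the Lagrange polynomial of the values at the points $j-\frac12$. This gives a linear solution operator $G$ for \eqref{EqCousin} whose norm is bounded independently of $\varepsilon$.

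For $\tilde c_j=c_j+a_j$, the gluing condition reads
\[
a_{j+1}-a_j=N_j(a_j):=\phi_j(c_j+a_j)-c_{j+1}-a_j .
\]
On $R_j\cap R_{j+1}$ we have $N_j(0)=O(\varepsilon)$, and $N_j$ has Lipschitz constant $O(\sqrt\varepsilon)$ on the ball $\|a\|\le\sqrt\varepsilon$. So $G\circ N$ is a contraction of this ball for small $\varepsilon$. Its fixed point is the required solution.
\end{proof}

\begin{Thm}\label{ThmIrred}
Any finitely many arcs in an irreducible component $C$ of $\M$ are members of one element of $C(\D)$. The irreducible components are precisely the maximal strongly irreducible subsets of $\M$. In particular, they do not depend on the atlas.
\end{Thm}

\begin{proof}
Let $C$ be the closure of the connected component $C^*$ of $\M^*$, and let $P\subset C$ be finite. The maps $\Theta_I$, followed by coordinates on the smooth locus of $(V_I)_\red$, make $C^*$ a connected manifold modelled on spaces $\C^a\times\Ho^n$.

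For each $\gamma\in P$, choose $I$ with $\gamma\in U_I$ and an irreducible component $V'$ of $V_I$ through $\rho_I(\gamma)$ whose preimage lies in $C$. Let $\pi:\tilde V\to V'$ be a resolution as in (R4). Then
\[
\tilde U_\gamma:=(\pi\times\Id)^{-1}(\Theta_I(U_I))\subset\tilde V\times\Ho^n
\]
is a manifold of the same kind. It is connected, since $\tilde V$ is connected and the fibres are non-empty and convex. It maps holomorphically to $C$, its image contains $\gamma$, and a non-empty open part of it is identified with an open part of $C^*$.

We can therefore pass through lifts of all points of $P$ along finitely many segments $c_j:[j-1,j]\to\C^{a_j}\times\Ho^n$. Each segment lies in a coordinate domain of $C^*$ or of some $\tilde U_\gamma$, and a coordinate change $\phi_j$ sends $c_j(j)$ to $c_{j+1}(j)$. By inserting constant segments, we arrange that each of the lifts is a midpoint $c_j(j-\frac12)$.

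Since $\Ho$ is not complete, we pass to the Banach algebra $\cA_\sigma\subset\Ho$ of continuous functions on $\{|t|\le\sigma\}$ which are holomorphic inside, where $\sigma>1$. For $\sigma$ close to $1$, each $c_j$ takes values in $E_j:=\C^{a_j}\times\cA_\sigma^n$. We claim that $\phi_j$ restricts to a biholomorphic germ between these Banach spaces.

Up to finite-dimensional coordinate changes, $\phi_j$ has the form $\Theta_J\circ\Theta_I^{-1}$ near some arc $\gamma_0$. By \eqref{EqPsi} and the definition of $\tau$, it is composed of the family $\Gamma$, algebraic operations, substitutions into fixed holomorphic functions, and the operations of Lemma \ref{LemW}. For $\sigma$ close to $1$, the family $\Gamma$ and the substitutions are defined over $\{|t|\le\sigma\}$ near the base point, and none of the functions $\delta_\nu(\gamma_0)$ involved has a zero in $\{1\le|t|\le\sigma\}$. Near the base point, all these operations then preserve $\cA_\sigma$ and are continuous in its norm, by the formulas of chapter \ref{ChapPre} for the larger disc. After evaluation at any $t\in\cD$, the map $\phi_j$ is holomorphic along complex lines. These evaluations separate the points of $\cA_\sigma$, so Morera's theorem shows that $\phi_j$ is holomorphic as a map of Banach spaces. The same applies to $\phi_j^{-1}$, which proves the claim.

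Now apply Lemma \ref{LemGlue}. For small $\varepsilon$, the maps $\tilde c_j$ stay in the coordinate domains. They define elements of $C(R_j)$ which agree on the overlaps. We obtain an element of $C(\bigcup_jR_j)$ whose members include $P$, and the rectangle $\bigcup_jR_j$ is biholomorphic to $\D$.

Conversely, let $A\subset\M$ be strongly irreducible and $\gamma\in A$. Let $C_1,\ldots,C_k$ be the components through $\gamma$, and suppose that there are arcs $\gamma_j\in A\setminus C_j$ for all $j$. Choose a family over an irreducible space $S$ which contains $\gamma,\gamma_1,\ldots,\gamma_k$. The preimages of the components form a locally finite cover of $S$ by analytic subsets, so one of them is all of $S$. The corresponding component contains $\gamma$ and all $\gamma_j$, a contradiction. Thus $A$ lies in a component.
\end{proof}

\section{The space of short arcs}\label{ChapShort}

We finally consider the subset $\Sh(Z\subset X)\subset\M$. For $\mu\ge1$, let $\Sh_\mu$ be the set of arcs for which the complex subspace $\gamma^{-1}(Z)$ equals $\{t^\mu=0\}$, where $Z$ carries its reduced structure.

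\begin{Prop}\label{PropConstr}
$\Sh_\mu\cap U_I$ is the preimage of a difference of two closed analytic subsets of $V_I$, and it is empty for large $\mu$. In particular, if $\Sh(Z\subset X)$ is closed in $\M$, then it is analytic and has a finite type atlas.
\end{Prop}

\begin{proof}
Since $\delta_i$ vanishes on $W_i\cap(\Delta_i\times Z)$, the space $\gamma^{-1}(Z)$ is a subspace of $\{q_I=0\}$. So its length is at most $\deg q_I$. By the congruence in Lemma \ref{LemFibres}, it depends only on $v=\rho_I(\gamma)$; we denote it by $T_v$.

Locally on $V_I$, the $T_v$ are the fibres of the space $\Gamma^{-1}(Z)\subset V_0\times\D$, which is finite over $V_0$. The direct image of its structure sheaf is coherent, so the set where $T_v$ has length $>\mu$ is analytic. The set where $T_v$ contains $\{t^\mu=0\}$ is analytic as well, being given by the vanishing of Taylor coefficients. The second set minus the first describes $\Sh_\mu$.

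The last claim follows because $\rho_I$ is open and surjective, and because the closure of a difference of analytic sets is analytic.
\end{proof}

Now let $(0\in X)$ be a normal surface singularity and $Z=\{0\}$. We choose a representative which is smooth outside $0$ and is topologically a cone over the link. We use two results of Koll\'ar and N\'emethi.
\begin{enumerate}
\item[(K1)] Short arcs whose boundary loops are freely homotopic in $X\setminus\{0\}$ lie in the same connected component of $\Sh(0\in X)$ (\cite{KN}, Theorem 6).
\item[(K2)] Suppose that $(0\in X)$ is not a quotient singularity. Let $Y\to X$ be the minimal dlt modification. It is proper and an isomorphism over $X\setminus\{0\}$, the surface $Y$ has only quotient singularities, and the fibre over $0$ is a curve $E$. Then $\Sh(E\subset Y)\to\Sh(0\in X)$ induces a bijection on connected components (\cite{KN}, paragraph 11 and the section on the minimal dlt modification).
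\end{enumerate}

\begin{Lemma}\label{LemClosed}
If $(0\in X)$ is not a quotient singularity, then $\Sh(0\in X)$ is closed in $\M$.
\end{Lemma}

\begin{proof}
We first note that the boundary of a short arc $\gamma$ is never null-homotopic in $X\setminus\{0\}$. A multiple of $E$ is Cartier. The intersection number of an arc with $E$ is positive and locally constant on $\Sh(E\subset Y)$, and it is doubled by the substitution $t\mapsto t^2$. By (K2), the arcs $\gamma(t)$ and $\gamma(t^2)$ lie in different components. By (K1), their boundaries are not homotopic, so the boundary of $\gamma$ is not null-homotopic.

Now let short arcs $\gamma_\nu$ converge to $\gamma\in\M$. Then $\gamma(0)=0$. Suppose that $\gamma(a)=0$ for some $a\neq0$. The restriction of $\gamma$ to a small disc around $a$ is, after reparametrization, a short arc. For large $\nu$, its boundary is homotopic to the boundary of the restriction of $\gamma_\nu$. But $\gamma_\nu$ maps this disc into $X\setminus\{0\}$, which contradicts the first paragraph.
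\end{proof}

\begin{Thm}\label{ThmShort}
Let $(0\in X)$ be a normal surface singularity. Then $\Sh(0\in X)$ has a finite type atlas if and only if $(0\in X)$ is not a quotient singularity. Here smooth points count as quotient singularities.
\end{Thm}

\begin{proof}
One direction follows from Lemma \ref{LemClosed} and Proposition \ref{PropConstr}. For the other, let $G\subset U(2)$ be a finite group acting freely outside the origin, such that a neighbourhood of $0\in X$ is the quotient of the ball of radius $2$ in $\C^2$ by $G$. Let $\gamma_0$ be the image of the arc $(t^2,0)$.

If $\gamma$ is a short arc near $\gamma_0$, its boundary has a unique lift close to $(t^2,0)$. This lift extends over the punctured disc by covering theory, and over the origin by Riemann's theorem. We write it as $(t\varphi,t\psi)$. The function $\varphi$ is close to $t$, so it has exactly one zero $a(\gamma)\in\D$. Put $b(\gamma):=\psi(a(\gamma))$. By Cauchy's formula, the maximum principle and Lemma \ref{LemW}, $a$ and $b$ are holomorphic functions near $\gamma_0$ in $\Sh(0\in X)$. Both vanish at $\gamma_0$. Since $\gamma$ is short,
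\begin{equation}\label{EqImpl}
b(\gamma)=0\quad\Longrightarrow\quad a(\gamma)=0 .
\end{equation}

Assume that a neighbourhood of $\gamma_0$ is biholomorphic to an open subset of $V\times\Ho^n$, with $\gamma_0$ corresponding to $(v_0,u_0)$. We claim that there are constants $\nu$ and $c$ with
\begin{equation}\label{EqLoj}
|a|^\nu\le c\,|b|\qquad\text{near }\gamma_0 .
\end{equation}
Let $\pi:\tilde V\to V_\red$ be a resolution. Since $\pi$ is proper and surjective and $|a|<1$, it suffices to prove such an inequality near each point $z\in\pi^{-1}(v_0)\times\{u_0\}$. We work in a convex coordinate neighbourhood of $z$.

If $b$ vanishes identically there, so does $a$. Otherwise there is a direction $w$ such that $\lambda\mapsto b(z+\lambda w)$ has an isolated zero at $0$, of order $\nu$ say. Choose a small circle around $\lambda=0$. For all $z'$ near $z$, the function $\lambda\mapsto b(z'+\lambda w)$ has $\nu$ zeros inside this circle, and its modulus on the circle is at least a fixed constant $1/c$. By \eqref{EqImpl}, $a^\nu/b$ is holomorphic on the corresponding disc. The maximum principle gives $|a(z')|^\nu\le c\,|b(z')|$. This proves \eqref{EqLoj}.

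On the other hand, for small $\lambda\neq0$ the image of $(t(t-\lambda),\lambda^{\nu+1}t)$ is a short arc with $a=\lambda$ and $b=\lambda^{\nu+1}$. These arcs converge to $\gamma_0$ as $\lambda\to0$, which contradicts \eqref{EqLoj}.
\end{proof}

\end{document}
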